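\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{{\sf A}}
\newcommand{\catq}{/\!\!/}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Rationality over the adjoint quotient]{When is a nonsplit reductive Lie algebra rational over its adjoint quotient?}
\author{Claude}
\date{Autonomous unpublished manuscript}

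\begin{abstract}
Let $G$ be a connected reductive group over a field $k$ of characteristic zero, with Lie algebra $\g$. For split $G$ it is known when $k(G)/k(G)^G$ and $k(\g)/k(\g)^G$ are purely transcendental. We treat arbitrary $G$. We prove that these extensions are retract rational if and only if $G$ is quasisplit and each of its simple factors is either split of type $\A_n$, ${\sf C}_n$, ${\sf G}_2$, or of type ${}^2\A_2$, ${}^2\A_4$, ${}^2\A_6$. They are then purely transcendental, except possibly when a factor of type ${}^2\A_6$ occurs. Thus for quasisplit $\SU_n$ with $n$ odd the answer changes between $n=7$ and $n=9$, although the unramified Brauer group is trivial for every odd $n$.

We also answer in the negative a question of Colliot-Th\'el\`ene, Kunyavski\u\i, Popov and Reichstein on $G/T$ and the torus dual to $T$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an integral variety over a field $F$. The extension $F(X)/F$ is \emph{pure} if $X$ is rational, and \emph{stably pure} if some $X\times\mathbb A^m$ is rational. Following Saltman \cite{Sa}, one calls $X$ and $F(X)/F$ \emph{retract rational} if the identity of a dense open subset of $X$ factors through an open subset of an affine space. One has
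\[
\text{pure}\ \Rightarrow\ \text{stably pure}\ \Rightarrow\ \text{retract rational}\ \Rightarrow\ \text{unirational}.
\]

All fields in this paper have characteristic zero. Let $G$ be a connected reductive group over a field $k$. It acts on itself by conjugation and on $\g=\Lie G$ by the adjoint action. Colliot-Th\'el\`ene, Kunyavski\u\i, Popov and Reichstein \cite{CKPR} raised the following question.

\begin{question}\label{q}
Are the extensions $k(G)/k(G)^G$ and $k(\g)/k(\g)^G$ pure, or at least stably pure?
\end{question}

Their main result \cite[Theorem 0.2]{CKPR} concerns absolutely simple $G$. The extensions are pure for split groups of types $\A_n$ and ${\sf C}_n$, and fail to be stably pure outside types $\A_n$, ${\sf C}_n$, ${\sf G}_2$. Anderson, Florence and Reichstein \cite{AFR} then proved purity for split ${\sf G}_2$, which completed the split case. For the related Gelfand--Kirillov problem see \cite{Pr} and \cite{Ga}.

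Our purpose is to remove the splitness assumption. Write the adjoint group of $G$ as $\prod_i R_{k_i/k}G_i$, where $k_i/k$ is finite and $G_i$ is absolutely simple over $k_i$. We call the $G_i$ the \emph{simple factors} of $G$.

\begin{thm}\label{main}
Let $G$ be a connected reductive group over $k$, and let $X$ be $G$ or $\g$.
\begin{enumerate}
\item[\rm(a)] The extension $k(X)/k(X)^G$ is retract rational if and only if $G$ is quasisplit and each simple factor of $G$ is either split of type $\A_n$, ${\sf C}_n$ or ${\sf G}_2$, or of type ${}^2\A_2$, ${}^2\A_4$ or ${}^2\A_6$.
\item[\rm(b)] If these conditions hold and no simple factor has type ${}^2\A_6$, then $k(X)/k(X)^G$ is pure.
\end{enumerate}
\end{thm}

For example, over $\mathbb R$ the extension is pure for $\mathfrak{su}(2,1)$ and $\mathfrak{su}(3,2)$, retract rational for $\mathfrak{su}(4,3)$, and not retract rational for $\mathfrak{su}(5,4)$.

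Part (a) has no exceptions, and the two parts answer Question~\ref{q} for every group without a quasisplit factor of type ${}^2\A_6$. For that one type we do not know whether the extension is pure or stably pure.

The negative results of \cite{CKPR} come from the lattice of characters of a maximal torus $T$. If $G$ is simply connected and $G/T$ is stably rational, then so is the dual torus $T^0$ \cite[Theorem 6.3]{CKPR}. Together with the work of Cortella and Kunyavski\u\i\ \cite{CK}, this excludes stable purity for the outer forms $\SU_n$ with $n\geqslant4$ even. For odd $n$, however, $T^0$ is stably rational by a theorem of Voskresenski\u\i\ and Klyachko \cite{VK}. The unramified Brauer group of $G/T$ is then trivial over every extension field.

For odd $n\geqslant9$ we use instead a degree three invariant of hermitian forms (\S\ref{s.non}). Along a rational curve in $G/T$ this invariant may ramify. We choose $T$ over a field $\kappa((s))((t))$ so that the ramification does not affect its double residue. Detecting nonrationality over iterated Laurent series fields is an idea of Platonov \cite{Pl}; see also \cite{Gi}. For $n=3,5$ we use the double coset method of \cite[\S9]{CKPR} (\S\ref{s.rat}). For $n=7$ we show that $G/T$ is stably birational to the base of a genus one fibration with rational total space and infinitely many sections (\S\ref{s.seven}).

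The Appendix of \cite{CKPR} asks whether, for a torus $T$ in a split semisimple simply connected group $G$, the (stable) rationality of $T^0$ implies that of $G/T$. Our example for $n=9$ shows that it does not.

\begin{thm}\label{dual}
There exist an extension $F/k$ and a torus $T$ in the split $F$-group $\Spin_{19}$ such that $T$ and $T^0$ are rational, but $\Spin_{19}/T$ is not retract rational.
\end{thm}

\subsection*{Notation}
We write $H^m(F)$ for $H^m(F,\mathbb Z/2)$, and $(b_1,\dots,b_m)$ for the cup product of the classes of $b_1,\dots,b_m\in F^\times$. Weil restriction is denoted by $R_{E/F}$. An algebraic group is \emph{special} if its torsors over all extension fields are trivial.

\section{Preliminaries on retracts, hermitian forms, and residues}

\subsection{Retract rationality}
Call an integral variety a \emph{retract} if its identity factors through an open subset of an affine space. The following facts are standard.

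\begin{lem}\label{retract}
All varieties here are geometrically integral.
\begin{enumerate}
\item[\rm(a)] Suppose that $f\colon Y\to X$ has a rational section whose image meets an open subset $Y_0\subset Y$ which is a retract. Then $X$ is retract rational.
\item[\rm(b)] A product $X\times X'$ is retract rational if and only if both factors are. In particular, retract rationality is a stable birational invariant.
\item[\rm(c)] Weil restriction preserves rationality and retract rationality.
\item[\rm(d)] If the generic fibre of $X\to B$ is geometrically integral and retract rational, then so is the fibre over every field-valued point of a suitable dense open subset of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\sigma$ be the section, and let $Y_0\to V\xrightarrow{r}Y_0$ factor the identity. Then the identity of $U=\sigma^{-1}(Y_0)$ factors through $(fr)^{-1}(U)$.

(b) A product of retracts is a retract. Conversely, an open retract in $X\times X'$ has a rational point $(x,x')$, and (a) applies to the section $X\times\{x'\}$.

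For (c), apply Weil restriction to the open immersions and morphisms in the definitions. For (d), spread them out over an open subset of $B$.
\end{proof}

\subsection{Hermitian forms}
Let $K=F(\sqrt d)$ be a quadratic field extension, with conjugation $z\mapsto\bar z$. All forms are nondegenerate. A quadratic form $q$ over $F$ defines a $K/F$-hermitian form with the same Gram matrix, its \emph{hermitian extension} $h$. The quadratic form $v\mapsto h(v,v)$ over $F$ is $\langle1,-d\rangle\otimes q$. By Jacobson's theorem it determines $h$ up to isometry \cite[Ch.~10, \S1]{Sch}.

We call a hermitian form of rank $n$ \emph{split} if its Witt index is $\lfloor n/2\rfloor$. For such $h$ and $n\geqslant3$, the group $\PU(h)$ is the quasisplit adjoint group of type ${}^2\A_{n-1}$ attached to $K/F$.

If $\dim q=5$, then $\hat q=q\perp\langle-\det q\rangle$ lies in $I^2F$. Let $c(q)\in H^2(F)$ be the Clifford invariant of $\hat q$. It does not change when $q$ is multiplied by a scalar.

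\begin{lem}\label{arason}
If $\dim q=5$, the class $(d)\cup c(q)\in H^3(F)$ depends only on the hermitian extension of $q$.
\end{lem}

\begin{proof}
That extension determines $\det q$ modulo norms from $K$, hence the hermitian extension of $\hat q$, hence $\langle1,-d\rangle\otimes\hat q\in I^3F$. The class in question is the Arason invariant \cite{Ar} of the last form.
\end{proof}

\subsection{Residues}
A discrete valuation with uniformizer $\pi$ gives a residue map $\partial$, which lowers cohomological degree by one and is linear with respect to classes of units. For a finite extension of complete discretely valued fields, $\partial\circ\cores=\cores\circ\partial$, where the corestriction on the right is that of the residue fields. See \cite[\S\S1--2]{Ro} for these facts and for the reciprocity law below.

If $\varphi_0,\varphi_1$ are diagonal forms with unit entries and $\varphi_0\perp\pi\varphi_1$ lies in $I^2$, then its Clifford invariant has residue $\pm\det\varphi_1$, reduced modulo $\pi$.

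Let $\alpha\in H^m(F(u))$ be unramified at $0$ and $\infty$. The reciprocity law on $\mathbb P^1_F$, applied to $\alpha\cup(u)$, reads
\begin{equation}\label{rec}
\alpha(0)+\alpha(\infty)=\sum_{p\neq0,\infty}\cores_{F(p)/F}\bigl(\partial_p\alpha\cup(u(p))\bigr).
\end{equation}
Here $p$ runs over closed points.

\section{Reduction to quasisplit simple groups}

Let $X$ be $G$ or $\g$, and let $\pi\colon X\to X\catq G$ be the categorical quotient. By \cite[Proposition 4.3]{CKPR}, we have $k(X\catq G)=k(X)^G$. Moreover, over a dense open subset $B_0\subset X\catq G$ the geometric fibres of $\pi$ are orbits whose stabilizers are maximal tori. If $G$ is quasisplit, then $\pi$ has a rational section \cite[Proposition 4.5]{CKPR}.

\begin{prop}\label{qs}
If $k(X)/k(X)^G$ is unirational, then $G$ is quasisplit.
\end{prop}

\begin{proof}
The generic fibre of $\pi$ has a rational point, so $\pi$ has a rational section $\sigma$. Suppose $X=G$. Let $A$ be the abstract Cartan torus of $G$. This $k$-torus is canonically identified over $\bar k$ with $B/R_u(B)$ for every Borel subgroup $B$. There is a $k$-morphism $\rho\colon A\to G\catq G$ which over $\bar k$ is the quotient by the Weyl group.

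As $A(k)$ is dense, we may choose $a\in A(k)$ such that $\rho(a)$ lies in $B_0$ and in the domain of $\sigma$. Put $x=\sigma(\rho(a))$. The Borel subgroups of $G_{\bar k}$ containing $x$ are those containing its centralizer. The Weyl group permutes them simply transitively, and they send $x$ to the distinct points of $\rho^{-1}(\rho(a))$. So exactly one of them sends $x$ to $a$. That one is Galois stable, hence defined over $k$.

For $X=\g$, replace $A$ and $B$ by their Lie algebras.
\end{proof}

\begin{prop}\label{tori}
Let $G$ be quasisplit. Then $k(X)/k(X)^G$ is pure (respectively, retract rational) if and only if $G_F/T$ is rational (respectively, retract rational) for every extension $F/k$ and every maximal torus $T\subset G_F$.
\end{prop}

\begin{proof}
For purity this is \cite[Theorem 4.10]{CKPR}, so consider retract rationality. The generic fibre of $\pi$ has a rational point, so it is of the form $G_F/T$. This gives one implication.

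Conversely, suppose the generic fibre is retract rational, and shrink $B_0$ as in Lemma~\ref{retract}(d). Both $T$ and $\Lie T$ have dense sets of $F$-points and dominate the respective quotients. So one of these $F$-points lies over $B_0$, and the fibre through it is $G_F/T$.
\end{proof}

\begin{lem}\label{factors}
If the spaces $G_F/T$ of Proposition~\ref{tori} are all rational (respectively, retract rational) for each simple factor of $G$, then the same holds for $G$. For retract rationality the converse is also true.
\end{lem}

\begin{proof}
The space $G_F/T$ depends only on the adjoint group. Write $k_i\otimes_kF=\prod_jF_{ij}$. A maximal torus $T$ corresponds to a family of maximal tori $T_{ij}\subset(G_i)_{F_{ij}}$, and
\[
G_F/T=\prod_{i,j}R_{F_{ij}/F}\bigl((G_i)_{F_{ij}}/T_{ij}\bigr).
\]
When $F$ is an extension of $k_i$, it occurs among the $F_{ij}$. Both assertions now follow from Lemma~\ref{retract}(b),(c).
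\end{proof}

\section{Homogeneous spaces $G/T$ of unitary groups}\label{s.GT}

The rest of the proof of Theorem~\ref{main} is contained in the following statement.

\begin{thm}\label{unitary}
Let $k(\sqrt d)/k$ be a quadratic field extension, let $n\geqslant3$, and let $G$ be the corresponding quasisplit adjoint group of type ${}^2\A_{n-1}$. Let $F$ range over the extensions of $k$, and $T$ over the maximal tori of $G_F$.
\begin{enumerate}
\item[\rm(a)] If $n=3$ or $5$, every $G_F/T$ is rational.
\item[\rm(b)] If $n=7$, every $G_F/T$ is retract rational.
\item[\rm(c)] For all other $n$, some $G_F/T$ is not retract rational.
\end{enumerate}
\end{thm}

\begin{proof}[Deduction of Theorem~\ref{main}]
By Propositions~\ref{qs} and~\ref{tori} and Lemma~\ref{factors}, we need only examine the spaces $G_F/T$ for $G$ quasisplit, adjoint and absolutely simple. Outside types $\A_n$, ${\sf C}_n$, ${\sf G}_2$, one of them has a nonconstant unramified Brauer class and is not retract rational \cite[end of \S7]{CKPR}. For the split groups of these three types they are all rational, by \cite[Theorem 0.2(a)]{CKPR}, \cite[Theorem 1]{AFR} and Proposition~\ref{tori}. The remaining groups are those of Theorem~\ref{unitary}.
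\end{proof}

If $d$ is a square in $F$, then $G_F$ is split and $G_F/T$ is rational. From now on $K=F(\sqrt d)$ is a field, and we write $G$ for $G_F$.

Let $E$ be an \'etale $F$-algebra of degree $n$, and put $E_K=E\otimes_FK$. For $a\in E^\times$, let $q_a$ be the quadratic form $v\mapsto\Tr_{E/F}(av^2)$ on $E$. Its determinant is $N_{E/F}(a)\operatorname{disc}(E)$, and its hermitian extension is
\[
h_a(v,w)=\Tr_{E_K/K}(av\bar w)\qquad(v,w\in E_K).
\]
Put $S=R_{E_K/F}\Gm$ and $\U_E=\{z\in S: z\bar z=1\}$. Then $\U_E$ is a maximal torus of $\U(h_a)$.

Every maximal torus of the unitary group of a hermitian space arises in this way. Indeed, it generates an \'etale $K$-algebra of endomorphisms which is stable under the adjoint involution, and the space is free of rank one over that algebra.

We may therefore fix $E$ and $a_0\in E^\times$ with $h=h_{a_0}$ split, and take $G=\PU(h)$ and $G/T=\U(h)/\U_E$. Consider the $F$-variety
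\[
\Y=\{(a,g): a\in R_{E/F}\Gm,\ g\text{ an isometry from }h_a\text{ to }h\}.
\]
The group $\U(h)\times S$ acts on it by $(\gamma,z)\cdot(a,g)=(az\bar z,\gamma gz)$. This action is geometrically transitive, and the stabilizer of $(a_0,1)$ is $\{(z^{-1},z):z\in\U_E\}$. So $\Y$ is an $S$-torsor over $G/T$. Since $S$ is special and rational, $\Y$ is stably birational to $G/T$.

\begin{defn}
We say that $a_1\in E^\times$ is \emph{joined} to $a_0$ if there exists $a\in(E\otimes_FF(u))^\times$, regular and invertible at $u=0$ and $u=\infty$, such that $h_a\cong h$ over $F(u)$ and
\[
a(0)\in a_0\,N_{E_K/E}(E_K^\times),\qquad a(\infty)\in a_1\,N_{E_K/E}(E_K^\times).
\]
\end{defn}

\begin{lem}\label{joined}
If $G/T$ is retract rational, then every $a_1\in E^\times$ with $h_{a_1}\cong h$ is joined to $a_0$.
\end{lem}

\begin{proof}
The identity of a dense open subset $U\subset\Y$ factors through an open subset $V\subset\mathbb A^N$. Take $F$-points of $\Y$ above $a_0$ and $a_1$. As the $F$-points of $\U(h)\times S$ are dense, we can translate each of them into $U$. This changes $a_0$ and $a_1$ only by norms. Now join their images in $V$ by a line, parametrized so that they correspond to $u=0$ and $u=\infty$, and map this line back to $U$.
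\end{proof}

\section{Nonrationality}\label{s.non}

By Lemma~\ref{joined}, Theorem~\ref{unitary}(c) follows from Propositions~\ref{even} and~\ref{odd} below. Let
\[
\kappa=k(\xi,\eta),\qquad x=\xi^2-d,\qquad y=\eta^2-d,
\]
where $\xi,\eta$ are indeterminates. Then $x$ and $y$ are norms from $\kappa(\sqrt d)$, and none of $d,x,y,xy$ is a square in $\kappa$.

A factor $K$ of $E$ always contributes a hyperbolic plane to $h_a$. Indeed, conjugation exchanges the two primitive idempotents of $K\otimes_FK$, so they are isotropic. This lets us raise $n$ by $2$.

\subsection{Even rank}
We begin with this case because it shows the method in its simplest form.

\begin{prop}\label{even}
Let $n=4+2j$ with $j\geqslant0$. Put
\begin{gather*}
F=\kappa((s)),\qquad E=F(\sqrt s)\times F(\sqrt{xs})\times K^j,\\
a_0=(\sqrt s,\sqrt{xs},1,\dots,1),\qquad a_1=(1,-1,1,\dots,1).
\end{gather*}
Then $h_{a_0}$ and $h_{a_1}$ are hyperbolic, and $a_1$ is not joined to $a_0$.
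\end{prop}

\begin{proof}
The first two blocks of $h_{a_0}$ are isotropic. Those of $h_{a_1}$ are $\langle2,2s\rangle$ and $-\langle2,2xs\rangle$, and $x$ is a norm. So both forms are hyperbolic.

Suppose that $a=(b_1,b_2,\dots)$ joins $a_1$ to $a_0$. Then $h_{b_1}\cong-h_{b_2}$, so
\[
\alpha:=(d,-\det q_{b_1})=(d,-\det q_{b_2})\in H^2(F(u)).
\]
We have $\alpha(0)=0$ and $\alpha(\infty)=(d,-s)$. Hence the left side of \eqref{rec} has $s$-adic residue $(d)\neq0$.

Let $p$ be a closed point with $\partial_p\alpha\neq0$. Then $\partial_p\alpha=(d)$, and the norms of $b_1$ and $b_2$ both have odd order at $p$. So $s$ and $xs$ are squares in $F(p)$. The residue field $\kappa'$ of the $s$-adic valuation on $F(p)$ therefore contains $\sqrt x$, and $[\kappa':\kappa]$ is even. The residue of the term of \eqref{rec} indexed by $p$ is a multiple of $\cores_{\kappa'/\kappa}(d)=0$. This is a contradiction.
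\end{proof}

\subsection{Odd rank}
Now put
\[
F=\kappa((s))((t)),\qquad E_1=F(\sqrt s,\sqrt t),\qquad E_2=F(\sqrt{xs},\sqrt{yt}).
\]
The field $F$ carries a henselian valuation $v$ with value group $\mathbb Z^2$ and residue field $\kappa$. For a finite extension $F'/F$, write $\Lambda'$ and $\kappa'$ for the value group and the residue field. Call $b\in F'^\times$ \emph{even} if $v(b)\in2\Lambda'$.

Composing two residue maps gives $\delta\colon H^m(F')\to H^{m-2}(\kappa')$. This map commutes with corestriction and is linear with respect to classes of $v$-units.

\begin{lem}\label{key}
Let $F'/F$ be finite with $[\kappa':\kappa]$ odd. For at least one $i\in\{1,2\}$, the compositum $L=E_iF'$ has even degree over $F'$, and $N_{L/F'}(\beta)\operatorname{disc}(L/F')$ is even for every $\beta\in L^\times$.
\end{lem}

\begin{proof}
Suppose first that one of the two composita $L$ has degree $4$. It is biquadratic, so its discriminant is a square. The group $v(L^\times)/\Lambda'$ is dual to the inertia group, so it is killed by $2$. Hence $v(N_{L/F'}\beta)=4v(\beta)\in2\Lambda'$.

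Otherwise both composita have degree at most $2$. Then one of $s,t,st$ is a square in $F'$, so $L=E_2F'$ contains $\sqrt\epsilon$ for some $\epsilon\in\{x,y,xy\}$. Since $[\kappa':\kappa]$ is odd, $\epsilon$ is not a square in $\kappa'$. Thus $L=F'(\sqrt\epsilon)$ is an unramified quadratic extension. Its discriminant $\epsilon$ is a unit, and $v(N_{L/F'}\beta)=2v(\beta)\in2\Lambda'$.
\end{proof}

\begin{lem}\label{residue}
For $i=1,2$, let $b_i\in E_i(u)^\times$, $c_i\in F(u)^\times$ and $\psi_i=q_{b_i}\perp\langle c_i\rangle$. Suppose that
\[
\alpha:=(d)\cup c(\psi_1)=(d)\cup c(\psi_2)\quad\text{in }H^3(F(u)).
\]
Then for every closed point $p\in\mathbb P^1_F$ and every $z\in F(p)^\times$,
\[
\delta\bigl(\cores_{F(p)/F}(\partial_p\alpha\cup(z))\bigr)=0\quad\text{in }H^1(\kappa).
\]
\end{lem}

\begin{proof}
Put $F'=F(p)$. For either $i$ we have $\partial_p\alpha=(d,e_i)$, where $(e_i)=\partial_pc(\psi_i)$. The class to be computed is $\cores_{\kappa'/\kappa}\delta(d,e_i,z)$, and $\delta(d,e_i,z)$ is $0$ or $(d)$. This settles the case where $[\kappa':\kappa]$ is even.

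Suppose that $[\kappa':\kappa]$ is odd, and choose $i$ and $L$ as in Lemma~\ref{key}. After scaling $\psi_i$ we may assume $c_i=1$. The completion of $F(u)$ at $p$ is $F'((\pi))$. Since $E_i/F$ is Galois, $E_i\otimes_FF'((\pi))$ is a product of copies of $L((\pi))$. Modulo squares, the components of $b_i$ are $\pi^{m_l}\beta_l$ with $m_l\in\{0,1\}$ and $\beta_l\in L^\times$. So over the completion
\[
\psi_i\cong\langle1\rangle\perp\mathop{\perp}_l\ \pi^{m_l}\Tr_{L/F'}\langle\beta_l\rangle.
\]
Each trace form here has even dimension. Hence $\det\psi_i$ has even order at $p$, and the extra entry of $\hat\psi_i$ is a unit modulo squares. It follows that
\[
e_i=\pm\prod_{m_l=1}N_{L/F'}(\beta_l)\operatorname{disc}(L/F').
\]
By Lemma~\ref{key} this element is even. Thus $d$ and $e_i$ are both $v$-units modulo squares, and $\delta(d,e_i,z)=0$.
\end{proof}

\begin{prop}\label{odd}
Let $n=9+2j$ with $j\geqslant0$. Put
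\begin{gather*}
E=E_1\times E_2\times F\times K^j,\\
a_0=(\sqrt s,\sqrt{xs},1,\dots,1),\qquad a_1=(1,-1,1,\dots,1).
\end{gather*}
Then $h_{a_0}$ and $h_{a_1}$ are split and isometric, and $a_1$ is not joined to $a_0$.
\end{prop}

\begin{proof}
The first two blocks of $q_{a_0}$ vanish on $F(\sqrt t)$ and $F(\sqrt{yt})$ respectively, so they are hyperbolic. The first two blocks of $q_{a_1}$ are
\[
\langle1,s,t,st\rangle\quad\text{and}\quad-\langle1,xs,yt,xyst\rangle.
\]
Their sum has hyperbolic hermitian extension, because $x$ and $y$ are norms. So $h_{a_0}$ and $h_{a_1}$ are both the sum of $\langle1\rangle$ and a hyperbolic form.

Suppose that $a=(b_1,b_2,c_1,\dots)$ joins $a_1$ to $a_0$. Then $h_{b_1}\perp h_{b_2}\perp\langle c_1\rangle$ is Witt equivalent to $\langle1\rangle$. Hence the five-dimensional forms
\[
\psi_1=q_{b_1}\perp\langle c_1\rangle,\qquad\psi_2=q_{-b_2}\perp\langle1\rangle
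\]
have isometric hermitian extensions. By Lemma~\ref{arason}, the class $\alpha=(d)\cup c(\psi_1)$ equals $(d)\cup c(\psi_2)$. It is unramified at $0$ and $\infty$, where $\psi_1$ has good reduction. Lemma~\ref{residue} and \eqref{rec} now give $\delta\alpha(0)=\delta\alpha(\infty)$.

Multiplying $a(0)$ or $a(\infty)$ by a norm from $E_K$ does not change the hermitian extension of any block. So, by Lemma~\ref{arason} again, we may compute $\alpha(0)$ and $\alpha(\infty)$ from $a_0$ and $a_1$:
\[
\alpha(0)=0,\qquad\alpha(\infty)=(d)\cup c(\langle1,s,t,st,1\rangle)=(d,-s,-t).
\]
But $\delta(d,-s,-t)=(d)\neq0$, a contradiction.
\end{proof}

\section{Rationality}\label{s.rat}

We return to the notation of \S\ref{s.GT}, with $n=2m+1$. Let $Y$ be the $F$-variety of pairs $([a],W)$, where $[a]\in(R_{E/F}\Gm)/\Gm$ and $W\subset E_K$ is an $m$-dimensional $K$-subspace totally isotropic for $h_a$.

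A geometric point of $Y$ is a triple $([a],W_1,W_2)$. Here $a\in(\bar F^\times)^n$ is taken up to a scalar, and $W_1,W_2\subset\bar F^n$ are $m$-dimensional subspaces such that
\begin{equation}\label{orth}
\sum_{i=1}^na_iv_iw_i=0\qquad(v\in W_1,\ w\in W_2).
\end{equation}
Choosing $[a]$, $W_1$, $W_2$ in turn shows that $Y$ is geometrically integral of dimension $2m+m(m+1)+m$.

Fix a maximal totally isotropic subspace $W_0$ for $h$. Let $\tilde P$ be its stabilizer in the group of similitudes of $h$, and let $P$ be the image of $\tilde P$ in $G$. Their Levi subgroups are $R_{K/F}(\GL_m\times\Gm)$ and $R_{K/F}\GL_m$. So both groups are special and rational.

\begin{lem}\label{Y}
The variety $G/T$ is stably birational to $Y$, and $F(G/T)^P=F(Y)^S$. If this field is pure over $F$, then $G/T$ is rational.
\end{lem}

\begin{proof}
A similitude $\gamma$ with multiplier $\mu$ acts on $\Y$ by $(a,g)\mapsto(\mu a,\gamma g)$. By Witt's theorem, the $S$-equivariant map
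\[
\Y\to Y,\qquad(a,g)\mapsto([a],g^{-1}W_0),
\]
is a $\tilde P$-torsor. So $Y$ is stably birational to $\Y$, and both invariant fields equal $F(\Y)^{\tilde P\times S}$.

By \cite[Lemma 9.1]{CKPR}, $P$ acts generically freely on $G/T$. Since $P$ is special, $G/T$ is birational to the product of $P$ and a model of $F(G/T)^P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unitary}(a)]
For $n=3$, the field $F(G/T)^P$ is unirational of transcendence degree $6-5=1$. It is pure by L\"uroth's theorem.

Let $n=5$. For given $W_1,W_2$, condition \eqref{orth} consists of four linear equations in five unknowns. Let $\theta\in\bar F^5$ have distinct coordinates, and take $W_1=\langle1,\theta\rangle$, $W_2=\langle1,\theta^2\rangle$. Then the solutions form a line, spanned by the vector with coordinates $\prod_{l\neq i}(\theta_i-\theta_l)^{-1}$. So for general $(W_1,W_2)$ the solutions form a line spanned by an invertible element. Hence the projection $Y\to R_{K/F}\Gr(2,E_K)$ is birational.

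It remains to show that the rational quotient of $\Gr(2,E_K)$ by $R_{E_K/K}\Gm$ is $K$-rational. This is the rationality of quintic del Pezzo surfaces (cf.\ \cite{Sk}), and we give a direct argument. Write $E_K=K[\theta]$ and put $V=\langle1,\theta,\theta^2\rangle$. For a plane $W$, the condition $zW\subset V$ consists of four linear equations in $z\in E_K$. For $W=\langle1,\theta^2\rangle\subset V$ the solutions are the constants. So on a stable open subset meeting $\Gr(2,V)$, the solutions form a line spanned by a unit $z$. On this subset, $W\mapsto zW$ is a dominant map to $\Gr(2,V)\cong\mathbb P^2_K$ whose nonempty fibres are the orbits.

Thus $F(Y)^S$ is the function field of $R_{K/F}\mathbb P^2$, and Lemma~\ref{Y} applies.
\end{proof}

\section{Retract rationality in type ${}^2\A_6$}\label{s.seven}

Let $n=7$, so that $\dim Y=21$. By Lemma~\ref{Y}, we must show that $Y$ is retract rational. We use the genus one curve attached to seven linearly dependent points of $\mathbb P^2\times\mathbb P^2\subset\mathbb P^8$; cf.\ \cite{CTV} for this classical configuration.

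We describe the constructions on geometric points. For split $E$ and $K$ they are defined over $\mathbb Q$, and they commute with permuting the seven coordinates and with exchanging $W_1$ and $W_2$. By twisting, they are defined over $F$.

\subsection{A family of curves}
Let $y=([a],W_1,W_2)$. When the $i$th coordinate is nonzero on both $W_1$ and $W_2$, it defines a point
\[
p_i\in\mathbb P(W_1^*)\times\mathbb P(W_2^*)\cong\mathbb P^2\times\mathbb P^2.
\]
The forms of bidegree $(1,1)$ vanishing at $p_1,\dots,p_7$ make up the kernel $N_y$ of the multiplication map $W_1\otimes W_2\to\bar F^7$. By \eqref{orth}, $\dim N_y\geqslant3$. Let $C_y$ be the zero scheme of $N_y$.

Let $Y^\circ\subset Y$ be the open subset where the $p_i$ are defined and distinct, $\dim N_y=3$, and $C_y$ is a smooth curve. For $y\in Y^\circ$, the complete intersection $C_y$ is connected, and it has genus one by adjunction. The restrictions $L_1,L_2$ of $\mathcal O(1,0),\mathcal O(0,1)$ to $C_y$ have degree $3$. Put $D=p_1+\dots+p_7$. We write divisor classes additively.

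The set $Y^\circ$ is not empty. To see this, take a smooth intersection $C$ of three divisors of bidegree $(1,1)$, and seven general points on it. The curve spans a $\mathbb P^5$, and any six of the points are linearly independent. So the points satisfy a unique linear relation $[a]$, with no zero coefficient, and the forms of bidegree $(1,1)$ vanishing at them are the equations of $C$. No nonzero linear form $w$ on one factor vanishes at all seven points, since otherwise all these equations would be multiples of $w$. Evaluation at the points therefore defines $W_1$ and $W_2$, and we obtain a point of $Y^\circ$.

For $y\in Y^\circ$, Riemann--Roch gives $W_j=H^0(C_y,L_j)$. The inclusion $W_j\subset\bar F^7$ is evaluation with respect to certain trivializations of $L_j$ at the $p_i$. Moreover, $L_1\not\cong L_2$. Otherwise we could identify $W_1$ with $W_2$, the kernel $N_y$ would be $\Lambda^2W_1$, and its zero scheme would be a plane.

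Let $\mathcal C\to Y^\circ$ be the family of the curves $C_y$. Its total space is geometrically integral of dimension $22$.

\begin{prop}\label{total}
The variety $\mathcal C$ is $F$-rational.
\end{prop}

\begin{proof}
Let $Z$ be the Weil restriction from $K$ to $F$ of the variety of flags (line $\subset$ plane) in $E_K$. It is rational of dimension $2\cdot11=22$. For $z\in C_y$ put $M_j=L_j-z$, and define $\varphi\colon\mathcal C\to Z$ by
\[
\varphi(y,z)=\bigl(H^0(M_j-z)\subset H^0(M_j)\subset\bar F^7\bigr)_{j=1,2}.
\]
The dimensions agree and the characteristic is zero. So it suffices to show that $\varphi$ is injective on the dense open set where
\begin{equation}\label{open}
z\notin\{p_1,\dots,p_7\},\qquad 2M_1+2M_2\not\sim D+z.
\end{equation}
These conditions remove finitely many points from each $C_y$.

Put $V_j=H^0(M_j)$. The degree two classes $M_1$ and $M_2$ are distinct, so they embed $C_y$ in $\mathbb P(V_1^*)\times\mathbb P(V_2^*)$ as a curve of bidegree $(2,2)$. The flags $\varphi(y,z)$ determine this surface and eight points on it. The images of the $p_i$ are given by the coordinates of $\bar F^7$, and the image of $z$ is given by the two lines $H^0(M_j-z)$.

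A second curve of bidegree $(2,2)$ through these eight points would cut out exactly $D+z$ on $C_y$, contrary to \eqref{open}. So $\varphi(y,z)$ determines $C_y$, the points $p_i$ and $z$, and the bundles $M_j$ with their trivializations at the $p_i$. Since $z\neq p_i$, it determines $L_j=M_j+z$ with its trivializations. It therefore determines $W_1$ and $W_2$, and finally $[a]$.
\end{proof}

\subsection{Sections}

\begin{proof}[Proof of Theorem~\ref{unitary}(b)]
The classes $D$ and $L_1+L_2$ are defined over $F(Y)$ and have degrees $7$ and $6$. For $r\in\mathbb Z$, the class
\[
D-L_1-L_2+rQ,\qquad\text{where }Q=7(L_1+L_2)-6D,
\]
has degree one. It is therefore the class of a unique $F(Y)$-point $z_r$ of the generic fibre of $\mathcal C\to Y^\circ$.

No nonzero multiple of $Q$ vanishes identically on $Y^\circ$, because we may move $p_7$ while keeping the curve, $L_1$, $L_2$ and the other points fixed. So the $z_r$ are pairwise distinct.

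By Proposition~\ref{total}, some dense open subset $\mathcal C_0\subset\mathcal C$ is isomorphic to an open subset of $\mathbb A^{22}$. It misses only finitely many points of the generic fibre, so it contains some $z_r$. By Lemma~\ref{retract}(a), $Y$ is retract rational.
\end{proof}

Theorems~\ref{unitary} and~\ref{main} are now proved.

\begin{remark}
If $E$ is not a field, then $G/T$ is even stably rational. In that case $D=D'+D''$ with $D'$ and $D''$ of coprime degrees. Choose nonzero integers $\lambda,\mu$ such that $\lambda D'+\mu D''$ has degree one, and let $z$ be the corresponding point. This point is determined by $C_y$ and the $p_i$. As in Proposition~\ref{total}, the map $y\mapsto(V_1,V_2,C_y)$ is then generically injective. Its target is the family of pencils of $(2,2)$-curves through the seven points. This is the projectivization of a rank two vector bundle over an open subset of $R_{K/F}\Gr(2,E_K)$, so it is rational of dimension $21$. Hence $Y$ is rational.

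For the generic torus, $E$ is a field, and we do not know whether $G/T$ is stably rational. Rationality questions of the same kind arise for twisted moduli spaces of pointed genus one curves \cite{FHR}.
\end{remark}

\section{Appendix: the dual torus}

\begin{proof}[Proof of Theorem~\ref{dual}]
After enlarging $k$ we may assume that it contains a nonsquare $d$. Take $F,E,a_0,a_1$ as in Proposition~\ref{odd} with $n=9$. Put $h=h_{a_0}$ and $T=\U_E\cap\SU(h)$.

Since $E=E_1\times E_2\times F$, projection identifies $T$ with $\U_{E_1\times E_2}$. This is a product of Weil restrictions of one-dimensional tori. So $T$ is rational and $T^0\cong T$.

For $a\in E^\times$, let $\Phi_a$ be the orthogonal sum of $\langle-1\rangle$ and the quadratic form $v\mapsto h_a(v,v)$. The form $\Phi_{a_0}$ has dimension $19$ and Witt index $9$, so $G'=\Spin(\Phi_{a_0})$ is split. As $\SU(h)$ is simply connected, its embedding in the special orthogonal group of $\Phi_{a_0}$ lifts to $G'$. Thus $T\subset G'$.

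Let $\Y'$ be the quotient of $G'\times S$ by the action $(\gamma,z)\mapsto(\gamma\tau^{-1},\tau z)$ of $\tau\in T$. It is an $S$-torsor over $G'/T$, hence stably birational to $G'/T$. It is homogeneous under $G'\times S$ and contains $(\SU(h)\times S)/T=\Y$. The function $a$ on $\Y$ extends to $\Y'$ by $[\gamma,z]\mapsto a_0z\bar z$.

The map $\gamma\circ(1\oplus z)$ depends only on $[\gamma,z]$, and it is an isometry from $\Phi_a$ to $\Phi_{a_0}$. By Witt cancellation and Jacobson's theorem, every $F(u)$-point of $\Y'$ therefore satisfies $h_a\cong h$. If $G'/T$ were retract rational, the proof of Lemma~\ref{joined}, applied to $\Y'$, would show that $a_1$ is joined to $a_0$. This contradicts Proposition~\ref{odd}.
\end{proof}

\end{document}
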